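\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fy}{\mathfrak y}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fL}{\mathfrak L}
\newcommand{\var}{\varepsilon}
\newcommand{\ab}{^{\mathrm{ab}}}
\newcommand{\AB}{^{\mathrm{AB}}}

\title{\bf Holomorphic extension to the bidual of a mapping space\thanks{2020 Mathematics subject classification 32K05, 46G20, 58D15}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
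\maketitle

\begin{abstract}
For a compact Hausdorff space $S$ write $C(S)''=C(T)$, and let $X$ be a complex manifold. We determine exactly which holomorphic functions on $C(S,X)$ continue to holomorphic, possibly multivalued, functions on $C(T,X)$. The condition is boundedness along suitable pointwise convergent sequences. All bounded functions satisfy it, which answers a question of Lempert. The condition is not automatic even for compact simply connected $X$: for some such $X$ we construct nonconstant holomorphic functions on $C([0,1],X)$.
\end{abstract}

\section*{Introduction}

The construction of Aron and Berner extends a holomorphic germ on a complex Banach space to a germ on the bidual. How far the new germ can be continued depends on the growth of the old one. A bounded holomorphic function on the unit ball extends to the unit ball of the bidual \cite{AB78,DG89}, but an entire function on $c_0$ extends to $l^\infty$ only when it is bounded on bounded sets \cite{D71,J78}.

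Lempert studied the corresponding problem on mapping spaces \cite{L23}. Let $S$ be a compact Hausdorff space and $X$ a connected, finite dimensional complex manifold. The bidual of $C(S)$ is $C(T)$ for a certain compact space $T$, and there are complex Banach manifolds
\[
C(S,X)\subset B(S,X)\subset C(T,X).
\]
The outer two consist of continuous maps, the middle one of Borel maps with relatively compact range. A holomorphic germ $\bf f$ on $C(S,X)$ at $\fx_0$ has a canonical extension ${\bf f}\AB$ to a germ on $C(T,X)$, see section 3. Its restriction to $B(S,X)$ is Lempert's germ ${\bf f}\ab$. His main theorem says that if $\bf f$ continues analytically along all paths in $C(S,X)$, with a uniform bound, then ${\bf f}\ab$ continues along all paths in $B(S,X)$. He proposes $C(T,X)$ as the bidual of $C(S,X)$, and leaves open whether bounded holomorphic functions extend there.

We will show that they do, and we will replace boundedness by a condition that is necessary as well as sufficient. Let $\fC$ be the component of $\fx_0$ in $C(S,X)$. A germ at $\fx_0$ that continues along all paths in $\fC$ is the same as a holomorphic function $f$ on the universal cover $\tilde\fC$. Let $\pi:Y\to X$ be the universal covering, and fix a lift $\fy_0\in B(S,Y)$ of $\fx_0$. A point $p\in\tilde\fC$ is represented by a path $\tau\mapsto\fx_\tau$ issuing from $\fx_0$. For each $s\in S$ lift $\tau\mapsto\fx_\tau(s)$ to a path in $Y$ issuing from $\fy_0(s)$. The endpoints form a map $\beta(p)\in B(S,Y)$.

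We say that $p_k\to p$ {\sl boundedly} in $\tilde\fC$ if $\beta(p_k)\to\beta(p)$ pointwise on $S$, and the ranges of the $\beta(p_k)$ lie in one compact subset of $Y$. We call $f$ {\sl tame} if the sequence $f(p_k)$ is bounded whenever $p_k$ converges boundedly. The choice of $\fy_0$ is immaterial. When $X$ is simply connected, $\beta$ is just the projection $\tilde\fC\to\fC$.

\begin{thm}\label{main}
Let $f\in\cO(\tilde\fC)$, and let $\bf f$ be the corresponding germ at $\fx_0$. The following are equivalent.
\newline (a) $f$ is tame.
\newline (b) $f(p_k)\to f(p)$ whenever $p_k\to p$ boundedly.
\newline (c) Some holomorphic germ on $B(S,X)$ that extends $\bf f$ continues along all paths in $B(S,X)$ issuing from $\fx_0$.
\newline (d) ${\bf f}\ab$ continues along all such paths.
\newline (e) ${\bf f}\AB$ continues along all paths in $C(T,X)$ issuing from $\fx_0$.
\newline If $|f|\le C$, these conditions hold, and the continuations of ${\bf f}\AB$ are also bounded by $C$.
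\end{thm}

The continuations in (e) define a single valued function on $C(T,Y)$. They need not do so on $C(T,X)$, even if $f$ is bounded and single valued on $\fC$, by \cite[Example 11.1]{L23}.

For $X=\bC$ the theorem says that {\sl an entire function on $C(S)$ has an entire extension to the bidual if and only if it is bounded on weakly compact sets}. For $c_0$ this follows from the results quoted above and from Dineen's theorem that such functions are bounded on all bounded sets \cite{D83}. On a general $C(S)$ they need not be, see Example \ref{fourier}, and we are not aware of an earlier proof even in this linear case. Related classes of entire functions are studied in \cite{AH84,CGL06}.

The next result was proved for bounded $f$ and simply connected $X$ in \cite[Theorem 0.2]{L23}, part (b) when $X$ is also compact.

\begin{thm}\label{mono0}
Let $f\in\cO(\tilde\fC)$ be tame.
\newline (a) If $X$ is simply connected, then $f$ descends to $\fC$.
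\newline (b) If $\cO(Y)=\bC$, then $f$ is constant.
\end{thm}

So for compact simply connected $X$, a holomorphic function on $\fC$ is constant as soon as it is bounded on each sequence that converges pointwise in $\fC$. One would like to drop this last assumption, too. This is possible for compact symmetric and for rationally connected $X$ \cite{DM98,L04,LS07}. The counterexamples for compact simply connected $X$ in the introduction of \cite{L23} involve derivatives, and live on spaces of $C^1$ maps. It turns out that there are counterexamples on spaces of continuous maps as well.

\begin{thm}\label{paths}
If $X$ is compact and has ample cotangent bundle, then holomorphic functions on $C([0,1],X)$ separate any two distinct paths that are not both constant. There are simply connected $X$ of this kind in every dimension $\ge2$.
\end{thm}

Thus Theorems \ref{main} and \ref{mono0}b need a growth condition even for simply connected projective $X$. We do not address the problem of defining biduals of arbitrary Banach manifolds.

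Contents. Sections 1 and 2 prove the extension theorem for the unit ball of $C(S)$. The two main ingredients are Lemmas \ref{key} and \ref{thin}. Section 3 introduces the mapping spaces and the germ ${\bf f}\AB$. Section 4 constructs holomorphic maps from balls to mapping spaces. The plan of pulling back by such maps, obtained by complexifying real analytic ones, is Lempert's \cite[sections 8, 9]{L23}; our construction is different. Sections 5 and 6 prove Theorems \ref{main} and \ref{mono0}, for based maps and for functions with values in a Banach space. Section 7 contains the examples.

For holomorphic functions on Banach spaces we refer to \cite{M86}. Polynomials are continuous, finite dimensional manifolds are second countable, $\Delta\subset\bC$ is the open unit disc, and $W$ is a complex Banach space.

\section{Polynomials and the strong topology}

We start with standard facts on the bidual of $C(S)$, for which see \cite{D16}. It is a commutative C* algebra $C(T)$, and $T$ is totally disconnected. Integration embeds the algebra $B(S)$ of bounded Borel functions in $C(T)$, isometrically and as a *-subalgebra. Let $\mu$ be a finite, positive, regular Borel measure on $S$. Restricting $\xi\in C(S)''$ to $L^1(\mu)\subset C(S)'$ gives a *-homomorphism $\xi\mapsto\xi_\mu\in L^\infty(\mu)$, which sends a Borel function to its class. The seminorms
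\[
\|\xi\|_\mu=\int_S|\xi_\mu|\,d\mu
\]
define what we call the {\sl strong} topology of $C(T)$. The sets $\{\|\xi\|_\mu<1\}$ form a neighborhood basis at $0$. This topology lies between the weak* and the norm topologies. A bounded, pointwise convergent sequence in $B(S)$ converges strongly. We call a map to $W''$ {\sl strongly continuous} if it is continuous from the strong to the weak* topology.

Fix a closed $A\subset S$. Its characteristic function corresponds to that of a clopen set $T_A\subset T$. Let $E\subset C(S)$ and $E^b\subset B(S)$ consist of the functions that vanish on $A$. Then $E''$ consists of the functions in $C(T)$ that vanish on $T_A$. The open unit balls of these three spaces will be denoted $\Gamma\subset\Gamma^b\subset\Gamma''$. By Lusin's theorem,
\begin{equation}\label{dense}
\text{each $\xi\in E''$ is in the strong closure of $\{x\in E:\|x\|\le\|\xi\|\}$.}
\end{equation}

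Let $P:E\to\bC$ be a $k$--homogeneous polynomial, and $L$ its symmetric $k$--linear form. The space $E$ is Arens regular, so that $L$ has a unique separately weak* continuous extension $\bar L$ to $E''$, and $\bar L$ is symmetric (\cite{U87}, \cite[section 3 and Lemma 4.5]{L23}). The Aron--Berner extension $P\AB(\xi)=\bar L(\xi,\dots,\xi)$ has the same norm as $P$ \cite{DG89}. If $P$ takes values in $W$, then $P\AB:E''\to W''$ is defined by $\langle P\AB,l\rangle=(lP)\AB$, $l\in W'$. A holomorphic germ ${\bf h}=\sum P_k$ at $0\in E$ extends to ${\bf h}\AB=\sum P_k\AB$, the series converging uniformly near $0\in E''$.

Suppose $P:E\to\bC$ is homogeneous of degree $k\ge1$, and $y_j\in E$. Since $P(y_j)$ is the coefficient of $\lambda_j^k$ in $P(\lambda_1y_1+\dots+\lambda_my_m)$, Bessel's inequality on the torus gives
\begin{equation}\label{bessel}
\sum_j|P(y_j)|^2\le\|P\|^2\qquad\text{if}\quad\sum_j|y_j|\le1\text{ on }S.
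\end{equation}

The following lemma turns strongly null nets into sequences of this type, with a loss that does not depend on the degree. It is a nonlinear relative of Grothendieck's criterion for weak compactness of sets of measures \cite{Gt53}.

\begin{lem}\label{key}
Let $0<r<\rho$. Suppose a net $x_\alpha\in E$ tends to $0$ strongly, $\|x_\alpha\|\le r$, and $P_\alpha:E\to\bC$ are homogeneous polynomials of degree $k_\alpha\ge1$ with $|P_\alpha(x_\alpha)|\ge1$. Then there are indices $\alpha_j$ and $y_j\in E$, $j\in\bN$, such that
\[
\sum_j|y_j|\le\rho\ \text{ on }S,\qquad |P_{\alpha_j}(y_j)|\ge1.
\]
If $k_\alpha\to\infty$, we can arrange that $k_{\alpha_j}\to\infty$.
\end{lem}

\begin{proof}
For real valued $w\in C(S)$ let
\[
\Lambda_\alpha(w)=\frac1{k_\alpha}\log\sup\big\{|P_\alpha(e^whx_\alpha)|:h\in C(S),\ \|h\|\le1\big\}.
\]
Then $0\le\Lambda_\alpha(0)<\infty$, the function $\Lambda_\alpha$ is increasing, and $\Lambda_\alpha(w+c)=\Lambda_\alpha(w)+c$ for $c\in\bR$. In particular it is finite and continuous. It is convex, by the three lines theorem applied to $\zeta\mapsto P_\alpha(e^{(1-\zeta)w+\zeta w'}hx_\alpha)$. Hence there is a linear form $\nu_\alpha$ with $\nu_\alpha(w)\le\Lambda_\alpha(w)-\Lambda_\alpha(0)$. The right hand side is at most $\max w$, so $\nu_\alpha$ is a probability measure, and
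\begin{equation}\label{sub}
\Lambda_\alpha(w)\ge\int w\,d\nu_\alpha.
\end{equation}
Passing to a subnet, we can assume that $\nu_\alpha\to\nu$ weak*.

Fix $R,\delta>0$ with $e^{R\delta}(r+1/R)\le\rho$. We choose $\alpha_j$ recursively so that the functions $v_j=\sum_{i<j}|x_{\alpha_i}|$ satisfy
\[
\int v_j\,d\nu<\delta\qquad\text{and}\qquad\int v_j\,d\nu_{\alpha_j}<\delta.
\]
The first inequality holds for $v_1=0$. If it holds for $v_j$, then all sufficiently late $\alpha$ satisfy both $\int v_j\,d\nu_\alpha<\delta$ and $\int(v_j+|x_\alpha|)\,d\nu<\delta$. Any of them can serve as $\alpha_j$, and if $k_\alpha\to\infty$ we also require $k_{\alpha_j}\ge j$.

By \eqref{sub}, $\Lambda_{\alpha_j}(R\delta-Rv_j)>0$. So there is $h_j\in C(S)$ of norm $\le1$ for which $y_j=e^{R\delta-Rv_j}h_jx_{\alpha_j}$ satisfies $|P_{\alpha_j}(y_j)|\ge1$. At any point of $S$, if $v_j\le t\le v_{j+1}$ then $v_j\ge\max(0,t-r)$. Therefore
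\[
\sum_j|y_j|\le e^{R\delta}\sum_j(v_{j+1}-v_j)e^{-Rv_j}
\le e^{R\delta}\int_0^\infty e^{-R\max(0,t-r)}\,dt=e^{R\delta}(r+1/R)\le\rho.\qedhere
\]
\end{proof}

For sequences, continuity properties like the next one go back to Pe\l czy\'nski \cite{P63}, see also \cite{B07}. We need nets.

\begin{lem}\label{poly}
For any homogeneous polynomial $P:E\to W$, the extension $P\AB$ is strongly continuous on bounded subsets of $E''$.
\end{lem}

\begin{proof}
We can assume $W=\bC$ and $k=\deg P\ge1$. Given $\var>0$, there is a $\mu$ such that $|P|\le\var$ on $U=\{x\in E:\|x\|\le1,\ \|x\|_\mu<1\}$. Otherwise Lemma \ref{key}, applied with all $P_\alpha=P/\var$, would contradict \eqref{bessel}. As $U$ is convex and balanced, polarization gives $|L|\le e^k\var$ on $U^k$. By separate weak* continuity and \eqref{dense}, $|P\AB(\xi)|\le e^k\var$ if $\|\xi\|\le1$ and $\|\xi\|_\mu<1$. This proves continuity at $0$.

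For general $\xi$, the difference $P\AB(\xi+\eta)-P\AB(\xi)$ is a linear combination of terms $\bar L(\xi,\dots,\xi,\eta,\dots,\eta)$ of positive degree in $\eta$. As a function of $\eta$, each term is the Aron--Berner extension of its restriction to $E$. So it tends to $0$ when $\eta\to0$ strongly within a bounded set.
\end{proof}

Uniform convergence and \eqref{dense} now give:

\begin{cor}\label{unique}
If ${\bf h}:(E,0)\to W$ is a holomorphic germ, then ${\bf h}\AB$ is the only germ on $E''$ that extends $\bf h$ and is strongly continuous on some ball about $0$.
\end{cor}

\section{Extension from a ball}

In this section we prove the local form of Theorem \ref{main}.

\begin{thm}\label{ball}
Let $f\in\cO(\Gamma,W)$ have homogeneous expansion $\sum P_k$. The following are equivalent.
\newline (a) The sequence $f(x_j)$ is bounded whenever $x_j\in\Gamma$ converge pointwise to an element of $\Gamma$ and $\sup\|x_j\|<1$.
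\newline (b) $f$ is the restriction of some $g\in\cO(\Gamma^b,W'')$.
\newline (c) $\sum P_k\AB$ converges on $\Gamma''$ to a holomorphic function $f\AB$, which is strongly continuous on $r\Gamma''$ for each $r<1$.
\end{thm}

We need three lemmas. The first is essentially Dineen's \cite{D71}. In it $e_j\in l^\infty$ are the unit vectors.

\begin{lem}\label{dineen}
If $Q_j$ are homogeneous polynomials on $l^\infty$ with $|Q_j(e_j)|\ge1$, then there is an $a\in l^\infty$, $\|a\|\le1$, such that $|Q_j(a)|\ge1/2$ for infinitely many $j$.
\end{lem}

\begin{proof}
Given a polynomial $Q$ on $l^\infty$, any infinite $M\subset\bN$ has an infinite subset $M'$ such that $|Q(b)-Q(0)|<1/2$ for all $b$ of norm $\le1$ supported in $M'$. Indeed, otherwise we could split $M$ into infinitely many infinite sets and obtain disjointly supported $b_i$, $\|b_i\|\le1$, with $|Q(b_i)-Q(0)|\ge1/2$. This contradicts \eqref{bessel}, applied to the homogeneous parts of $Q$.

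Start with $a_0=0$ and $M_0=\bN$. Given $a_{i-1}$ and $M_{i-1}$, let $j=j_i=\min M_{i-1}$. The polynomial $\lambda\mapsto Q_j(a_{i-1}+\lambda e_j)$ has leading coefficient $Q_j(e_j)$. So there is a unimodular $\lambda_i$ for which $a_i=a_{i-1}+\lambda_ie_j$ satisfies $|Q_j(a_i)|\ge1$. Choose $M_i\subset M_{i-1}\setminus\{j\}$ as above, for $Q=Q_j(a_i+\cdot)$. The coordinatewise limit $a$ of the $a_i$ will do.
\end{proof}

\begin{lem}\label{locbd}
Suppose $W=\bC$ and $f$ satisfies (a) or (b) of Theorem \ref{ball}. If $r<1$ and $x\in r\Gamma$, there is a $\mu$ such that $f$ is bounded on $\{y\in r\Gamma:\|y-x\|_\mu<1\}$.
\end{lem}

\begin{proof}
The map $y\mapsto(y+x)/(1+\bar xy)$ is an automorphism of $\Gamma$ and of $\Gamma^b$. Both it and its inverse are pointwise Lipschitz, and send each ball $r\Gamma$, $r<1$, into another such ball. Composing with it preserves (a) and (b), so we can assume $x=0$.

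Suppose the claim fails, and fix $r<r_1<\rho<1$. For any $\mu$ and $k_0$ there must be $k\ge k_0$ and $y\in r\Gamma$ such that $\|y\|_\mu<1$ and $|P_k(y)|>(r/r_1)^k$. After multiplying $y$ by $r_1/r$ we have a net to which Lemma \ref{key} applies. We obtain $y_j\in E$ and $k_j\to\infty$ with
\[
\sum|y_j|\le\rho,\qquad|P_{k_j}(y_j)|\ge1.
\]

Fix $t\in(1,1/\rho)$. By Cauchy's estimate there are $\lambda_j\in\bC$, $|\lambda_j|=t$, with $|f(\lambda_jy_j)|\ge t^{k_j}$. As $\lambda_jy_j\to0$ pointwise and $\|\lambda_jy_j\|\le t\rho$, (a) cannot hold.

Suppose (b) holds, and let $g=\sum g_k$ be the homogeneous expansion. Thus $g_k|E=P_k$. The pointwise sum $Ja=\sum a_jy_j$ defines an operator $J:l^\infty\to E^b$ of norm $\le\rho$. Lemma \ref{dineen}, with $Q_j=g_{k_j}\circ J$, gives a point $Ja\in\Gamma^b$ at which $\sum g_k$ diverges. This is impossible, since $g$ is holomorphic on the ball $\Gamma^b$.
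\end{proof}

To pass from points of $\Gamma$ to points of $\Gamma''$ we use the following maximum principle. The successive corrections in its proof are in the spirit of \cite{LKK77}.

\begin{lem}\label{thin}
If $u:\Gamma''\to\bR$ is plurisubharmonic and strongly upper semicontinuous, then $\sup_{\Gamma''}u=\sup_\Gamma u$.
\end{lem}

\begin{proof}
Suppose $x\in E$, $\xi\in E''$, $\|x\|+\|\xi\|<1$, and $u(x+\xi)>c$. We claim that for any $\var>0$ there are $y\in E$ and $\xi'\in E''$ such that
\begin{equation}\label{step}
\|y\|\le\|\xi\|,\qquad\|\xi'\|\le\var,\qquad x+y+\xi'\in\Gamma'',\qquad u(x+y+\xi')>c.
\end{equation}
Choose $\delta\in(0,\var/2)$ with $\|x\|+\|\xi\|+4\delta<1$. Let $D\subset\bC$ be the closed $2\delta$--neighborhood of $[0,1]$, and $D_0=\{|\lambda|\le\delta\}$. Let $\omega\in(0,1)$ be the harmonic measure of $\partial D_0$ in the domain $\operatorname{int}D\setminus D_0$, at the point $1$. Pick $c_1>u(x+\xi)$ so that
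\[
\omega c+(1-\omega)c_1<u(x+\xi).
\]
For any $y\in E$ with $\|y\|\le\|\xi\|$, the map $\varphi(\lambda)=x+y+\lambda(\xi-y)$ sends $D$ into $\Gamma''$, and $\varphi(\lambda)-(x+\xi)=(\lambda-1)(\xi-y)$. By \eqref{dense} and upper semicontinuity, we can choose $y$ so that $u\circ\varphi\le c_1$ on $D$. If $u\circ\varphi\le c$ held on $D_0$, the two constants theorem would give $u(x+\xi)=u(\varphi(1))\le\omega c+(1-\omega)c_1$. Hence $u(\varphi(\lambda))>c$ for some $\lambda\in D_0$, and $\xi'=\lambda(\xi-y)$ satisfies \eqref{step}.

Now let $\xi_0\in\Gamma''$ and $u(\xi_0)>c$. Choose $\var_j>0$ with $\|\xi_0\|+\sum_{j\ge1}\var_j<1$. Starting with $x_0=0$, repeated use of \eqref{step} produces $x_j\in E$ and $\xi_j\in E''$ such that
\[
\|x_j-x_{j-1}\|\le\|\xi_{j-1}\|,\qquad\|\xi_j\|\le\var_j,\qquad u(x_j+\xi_j)>c.
\]
Then $x_j+\xi_j$ converges in norm to some $x\in\Gamma$, and $u(x)\ge c$.
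\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}]
Clearly (c) implies (b). It also implies (a), because then $f(x_j)$ converges weakly. Assume therefore (a) or (b), and first let $W=\bC$. For $\xi\in\Gamma''$ define
\[
u(\xi)=\limsup_{k\to\infty,\ \eta\to\xi}|P_k\AB(\eta)|^{1/k},
\]
where $\eta\to\xi$ strongly within $\Gamma''$, and $\eta=\xi$ is allowed. This function is strongly upper semicontinuous. It is bounded, since $\|P_k\|^{1/k}$ is a bounded sequence.

To show that $u$ is plurisubharmonic, let $\xi,\zeta\in E''$ and $\delta>0$ satisfy $\|\xi\|+\|\zeta\|+\delta<1$. Take nets $k_\alpha\to\infty$ and $\eta_\alpha\to\xi$ that realize $u(\xi)$, and for $|\lambda|\le1$ put
\[
\varphi_\alpha(\lambda)=\eta_\alpha+\lambda\chi_\alpha\zeta,\qquad\chi_\alpha=\max\big(0,1-|\eta_\alpha-\xi|/\delta\big).
\]
Considering separately the points of $T$ where $\chi_\alpha=0$ and where $\chi_\alpha>0$, we see that $\varphi_\alpha(\lambda)\in\Gamma''$. Moreover $|\varphi_\alpha(\lambda)-\xi-\lambda\zeta|\le(1+1/\delta)|\eta_\alpha-\xi|$. Let $h$ be continuous on the unit circle, $h(\lambda)>u(\xi+\lambda\zeta)$. By compactness of the circle and the definition of $u$, for all late $\alpha$ the subharmonic function $|P_{k_\alpha}\AB\circ\varphi_\alpha|^{1/k_\alpha}$ is less than $h$ on the circle. Evaluating at $\lambda=0$ and passing to the limit shows that $u(\xi)$ is at most the mean of $h$. The infimum over $h$ gives the sub--mean value inequality.

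Next we show that $u\le1$ on $\Gamma$. Let $x\in\Gamma$ and $r<1$. Apply Lemma \ref{locbd} at the points of the compact set $\{e^{it}rx:t\in\bR\}$. We find $\mu$ and $C$ such that $|f(e^{it}ry)|\le C$ for all $t$, if $y\in\Gamma$ and $\|y-x\|_\mu<1$. Hence $|P_k(y)|\le Cr^{-k}$ for these $y$. By \eqref{dense} and Lemma \ref{poly}, also $|P_k\AB(\eta)|\le Cr^{-k}$ if $\eta\in\Gamma''$ and $\|\eta-x\|_\mu<1$. So $u(x)\le1/r$, and we let $r\to1$.

Lemma \ref{thin} now gives $u\le1$ on $\Gamma''$. Let $r<\rho<1$ and $\xi\in r\Gamma''$. Since $u(\xi/r)<1/\rho$, for all large $k$ we have $|P_k\AB|\le(r/\rho)^k$ on a fixed strong neighborhood of $\xi$ in $r\Gamma''$. There the series $\sum P_k\AB$ converges uniformly. Its sum is thus holomorphic and, by Lemma \ref{poly}, strongly continuous on $r\Gamma''$.

For general $W$ we apply this to $lf$, $l\in W'$. By the uniform boundedness principle, $P_k\AB(\xi)$ is a bounded sequence for each $\xi\in\Gamma''$. By homogeneity $\sum P_k\AB$ therefore converges in norm at each point of $\Gamma''$. The sum is strongly continuous on $r\Gamma''$, and its pairing with any $l\in W'$ is holomorphic. It is bounded on compact sets, again by uniform boundedness, hence locally bounded, hence holomorphic.
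\end{proof}

If we replace $S$ and $A$ by $N$ disjoint copies, the results so far apply to $E^N$ with the maximum norm. We write $\Gamma_N\subset\Gamma_N^b\subset\Gamma_N''$ for the corresponding balls.

\section{The mapping spaces}

We recall the manifold structure of $C(Z,X)$ for a compact space $Z$, from \cite{L04,LS07} and \cite[section 2]{L23}. There is a smooth map $\Phi$ from a neighborhood of the diagonal in $X\times X$ to $TX$ such that $\Phi(x,x)=0$, and $\Phi(x,\cdot)$ is a biholomorphism onto a convex neighborhood of $0\in T_xX$. The chart at $\fx\in C(Z,X)$ sends $\fz$ to the section $\Phi(\fx,\fz)$ of $\fx^*TX$. Composition with a continuous family of holomorphic maps, parametrized by $Z$, is a holomorphic map of mapping spaces.

By Grauert's theorem \cite{G58} we can view $X$ as a closed real analytic submanifold of some $\bR^n$. Then $C(S,X)$, $B(S,X)$, $C(T,X)$ consist of those $n$--tuples of real elements of the algebras $C(S)\subset B(S)\subset C(T)$ whose joint spectrum lies in $X$. This defines the inclusions $C(S,X)\subset B(S,X)\subset C(T,X)$. They commute with composition by continuous maps, in particular with the charts. So they are holomorphic, and independent of the embedding of $X$. We also see that $B(S,X)=C(\Sigma,X)$, where $\Sigma$ is the spectrum of $B(S)$, a totally disconnected compact space. All this applies to $Y$ as well.

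From now on we allow based maps. Given a closed $A\subset S$, possibly empty, let
\[
\fB=\{\fx\in B(S,X):\fx=\fx_0\text{ on }A\},\qquad\fD=\{\fx\in C(T,X):\fx=\fx_0\text{ on }T_A\},
\]
and let $\fC$ be the component of $\fx_0$ in $\fB\cap C(S,X)$. Define $\tilde\fB\subset\tilde\fD$ like $\fB\subset\fD$, with $Y,\fy_0$ in place of $X,\fx_0$. The following is a variant of \cite[Lemma 10.2]{L23}.

\begin{lem}\label{cover}
Composition with $\pi$ defines universal coverings $\tilde\fB\to\fB$ and $\tilde\fD\to\fD$.
\end{lem}

\begin{proof}
Both maps are of the form $C(Z,Y)\to C(Z,X)$, where $Z$ is a clopen subset of $\Sigma$ or of $T$. Partitioning $Z$ into small clopen sets shows that any $\fx\in C(Z,X)$ lifts to $Y$. Each lift of $\fx$ extends uniquely to a holomorphic lift of a coordinate ball about $\fx$. So we have a covering.

A point or a loop in $C(Z,Y)$ is a continuous map from $Z$ to $Y$, respectively to $C(S^1,Y)$. It can be uniformly approximated by a locally constant map, and a close approximation is homotopic to it. Thus it can be deformed into the set of maps that are constant on each member of some clopen partition of $Z$. This set is a Cartesian power of $Y$, so it is connected and simply connected. Hence so is $C(Z,Y)$.
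\end{proof}

Accordingly, a germ at $\fx_0$ continues along all paths in $\fB$ or $\fD$ if and only if its pullback to $\fy_0$ is the germ of a holomorphic function on $\tilde\fB$, respectively $\tilde\fD$. The inclusion $\fC\to\fB$ lifts to a holomorphic map $\beta:\tilde\fC\to\tilde\fB$ that sends the base point to $\fy_0$. Bounded convergence and tameness are defined in terms of $\beta$ as in the Introduction, also for $W$ valued functions.

Let $K_0=\fx_0(S)$. Realize $TX|K_0$ as a subbundle of some $K_0\times\bC^q$, and choose a continuous linear projection onto it. Pulled back by $\fx_0$, this gives a projection $\Pi$ that acts on $q$--tuples of functions. The chart $\varphi=\Phi(\fx_0,\cdot)$ identifies neighborhoods of $\fx_0$ in $\fC,\fB,\fD$ with neighborhoods of $0$ in $\Pi E^q$, $\Pi(E^b)^q$, and $\Pi(E'')^q=(\Pi E^q)''$. For a holomorphic germ ${\bf f}:(\fC,\fx_0)\to W$ we define
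\[
{\bf f}\AB=({\bf f}\circ\varphi^{-1}\circ\Pi)\AB\circ\varphi:(\fD,\fx_0)\to W''.
\]
Since Aron--Berner extension commutes with linear substitutions, this is the usual extension of ${\bf f}\circ\varphi^{-1}$, read in the chart. So its restriction to $\fB$ is the germ ${\bf f}\ab$ of \cite[Definition 5.2]{L23}.

Suppose $\Psi:K_0\times\Delta^N\to X$ is continuous, holomorphic in the second variable, and $\Psi(x,0)=x$. Let $\tilde\Psi:\pi^{-1}K_0\times\Delta^N\to Y$ be its lift with $\tilde\Psi(y,0)=y$. We obtain holomorphic maps
\[
\Psi^\circ:\Gamma_N''\ni z\mapsto\Psi(\fx_0,z)\in\fD,\qquad\tilde\Psi^\circ:\Gamma''_N\ni z\mapsto\tilde\Psi(\fy_0,z)\in\tilde\fD.
\]
The first sends $\Gamma_N$ into $\fC$, and the second sends $\Gamma_N^b$ into $\tilde\fB$.

\begin{lem}\label{natural}
${\bf f}\AB\circ\Psi^\circ=({\bf f}\circ\Psi^\circ)\AB$ as germs at $0$.
\end{lem}

\begin{proof}
For small $z\in\bC^N$ the function $H(x,z)=\Phi(x,\Psi(x,z))\in\bC^q$ is holomorphic in $z$, and $H(x,0)=0$. By Cauchy's estimates it is Lipschitz in $z$, uniformly for $x\in K_0$. Hence $\varphi\circ\Psi^\circ=H(\fx_0,\cdot)$ maps small balls about $0$ into small balls, continuously for the strong topologies. By Corollary \ref{unique}, ${\bf f}\AB\circ\Psi^\circ$ is strongly continuous on a small ball. It extends ${\bf f}\circ\Psi^\circ$, and the uniqueness in the same corollary applies.
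\end{proof}

As $\Psi$ can be chosen with $\Psi^\circ$ open (see the next section), this also shows that ${\bf f}\AB$ does not depend on $\Phi$ or $\Pi$.

\section{Submersions from balls}

We now construct maps $\Psi$ whose images reach all of $\fD$. We do this by iterating a small real analytic displacement, in the manner of Gromov's composed sprays \cite{Gm89}. Fix a Riemannian distance $d$ on $Y$. For compact $K\subset Y$ let $\tilde\fD_K$ consist of the maps in $\tilde\fD$ with range in $K$.

\begin{lem}\label{spray}
For $m\in\bN$ and $N=mn$ there are continuous maps $\Psi_m:K_0\times\Delta^N\to X$ with the following properties.
\newline (a) $\Psi_m(x,0)=x$, and $\Psi_m(x,\cdot)$ is a holomorphic submersion.
\newline (b) Any path in $\fD$ issuing from $\fx_0$ is, for some $m$, the image under $\Psi_m^\circ$ of a path in $\Gamma_N''$ issuing from $0$.
\newline (c) Given $K$ and $\fy\in\tilde\fD_K$, there are $m$, $r<1$, $C$, and for each $\fw\in\tilde\fD_K$ a point $z_\fw\in r\Gamma''_N$, such that
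\[
\tilde\Psi_m^\circ(z_\fw)=\fw\qquad\text{and}\qquad|z_\fw-z_\fy|\le C\,d(\fw,\fy)\ \text{ on }T.
\]
\end{lem}

\begin{proof}
Let $\varpi:O\to X$ be the projection of a tubular neighborhood $O\subset\bR^n$ of $X$. It is a real analytic retraction and a submersion. Let $I=[-1,1]$. By Whitney's approximation theorem \cite{W34} there is a real analytic $\var:X\to(0,\infty)$ such that $x+\var(x)I^n\subset O$ for all $x$. Define real analytic maps $\sigma_m:X\times I^N\to X$ by
\[
\sigma_1(x,t)=\varpi\big(x+\var(x)t\big),\qquad
\sigma_m(x,t^1,\dots,t^m)=\sigma_1\big(\sigma_{m-1}(x,t^1,\dots,t^{m-1}),t^m\big).
\]
Then $\sigma_m(x,0)=x$, and $\sigma_m$ is a submersion already as a function of $t^m$.

In local holomorphic coordinates on the target, $\sigma_m$ is given by convergent power series in $(x,t)$. Substituting complex values for $t$ yields local extensions, holomorphic in $t$, defined for $t$ in polydiscs with real centers. Two such extensions agree where both are defined, since they agree for real $t$. By compactness, $\sigma_m|K_0\times I^N$ therefore extends to $K_0\times\Omega^N$, where $\Omega\subset\bC$ is a bounded convex open neighborhood of $I$. The extension is continuous, and holomorphic in $t$. Its differential in $t$ is surjective on $K_0\times I^N$, and so everywhere if we shrink $\Omega$. Let $\phi:\Delta\to\Omega$ be biholomorphic with $\phi(0)=0$, and let it act on $N$--tuples coordinatewise. Then $\Psi_m(x,z)=\sigma_m(x,\phi(z))$ satisfies (a).

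(b) Let $\fx_\tau$, $0\le\tau\le1$, be the path. The ranges of the $\fx_\tau$ lie in one compact set, on which $\var$ has a minimum $\var_0>0$. Choose $m$ so that $|\fx_\tau-\fx_{\tau'}|<\var_0$ on $T$ whenever $|\tau-\tau'|\le1/m$. Put
\[
\fx_\tau^j=\fx_{\min(\tau,j/m)},\qquad t_\tau^j=\frac{\fx_\tau^j-\fx_\tau^{j-1}}{\var(\fx_\tau^{j-1})},\qquad t_\tau=(t^1_\tau,\dots,t^m_\tau).
\]
Each $t_\tau$ takes values in $(-1,1)^N$ and vanishes on $T_A$, and $t_0=0$. Since $\sigma_1(\fx_\tau^{j-1},t_\tau^j)=\fx_\tau^j$, we have $\sigma_m(\fx_0,t_\tau)=\fx_\tau$. So $\phi^{-1}(t_\tau)$ is the path sought.

(c) We can assume that $K$ contains the range of $\fy_0$. Let $\tilde\sigma_m:Y\times I^N\to Y$ be the lift of $\sigma_m$ with $\tilde\sigma_m(y,0)=y$. The maps
\[
Y\times(-1,1)^N\ni(y,t)\mapsto\big(y,\tilde\sigma_m(y,t)\big)\in Y\times Y
\]
are submersions, and their images increase with $m$. These images exhaust $Y\times Y$, as we see by applying the formulas in (b) to the projection of a path in $Y$. So for some $m$ we can cover $K\times K$ by finitely many open sets $U_i$, on which there are Lipschitz maps $\theta_i:U_i\to I^N$ with
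\[
\tilde\sigma_m\big(y,\theta_i(y,y')\big)=y'.
\]
Partition $T\setminus T_A$ into clopen sets $T_i$ such that $(\fy_0,\fy)$ maps $T_i$ into $U_i$. There is a $\delta>0$ such that $(\fy_0(s),y')\in U_i$ whenever $s\in T_i$ and $d(y',\fy(s))<2\delta$.

Given $\fw\in\tilde\fD_K$, choose a clopen $G\subset T$ with
\[
\{d(\fw,\fy)\le\delta\}\subset G\subset\{d(\fw,\fy)<2\delta\}.
\]
Let $t_\fw=0$ on $T_A$ and $t_\fw=\theta_i(\fy_0,\fw)$ on $G\cap T_i$. Partition $T\setminus G$ into clopen sets that $(\fy_0,\fw)$ maps into the various $U_i$, and define $t_\fw$ there by the corresponding $\theta_i$. Then $\tilde\sigma_m(\fy_0,t_\fw)=\fw$. Moreover $|t_\fw-t_\fy|\le C'd(\fw,\fy)$ with $C'$ independent of $\fw$. On $G$ this holds because the $\theta_i$ are Lipschitz, and off $G$ because $d(\fw,\fy)>\delta$. Finally put $z_\fw=\phi^{-1}(t_\fw)$, and note that $\phi^{-1}$ is Lipschitz on $I$ and maps it to a compact subset of $\Delta$.
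\end{proof}

\begin{lem}\label{descend}
Let $\bf g$ be a $W''$ valued holomorphic germ on $\fD$ at $\fx_0$. If ${\bf g}\circ\Psi_m^\circ$ is the germ of some $G\in\cO(\Gamma_N'',W'')$, then $\bf g$ continues along the image of any path in $\Gamma''_N$ issuing from $0$.
\end{lem}

\begin{proof}
The differential of $\Psi^\circ_m$ at any point is induced by a surjective homomorphism of vector bundles over $T\setminus T_A$. So it has a bounded linear right inverse. By the implicit function theorem, in suitable local coordinates $\Psi^\circ_m$ is the projection $V_1\times V_2\to V_1$ of a product of balls, and in particular it is open. If the derivative of $G$ along $V_2$ vanishes on a nonempty open subset of $V_1\times V_2$, then it vanishes throughout, and $G$ is a pullback from $V_1$. Hence the set of those $z$ near which $G$ is a pullback by $\Psi_m^\circ$ is open and closed. It contains $0$, so it is all of $\Gamma_N''$.

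Thus the germ of $G$ at any $z$ is ${\bf g}_z\circ\Psi^\circ_m$, with a unique germ ${\bf g}_z$ at $\Psi^\circ_m(z)$. For $z\in V_1\times V_2$ the ${\bf g}_z$ are germs of a single function on $V_1$. Along any path they therefore form an analytic continuation of ${\bf g}_0={\bf g}$.
\end{proof}

\section{The extension theorem}

We are ready to prove the general form of Theorem \ref{main}. We say that a net $\fw\to\fy$ strongly in $\tilde\fD_K$ if $d(\fw,\fy)\to0$ strongly in $C(T)$.

\begin{thm}\label{general}
Let $f\in\cO(\tilde\fC,W)$, and let $\bf f$ be the corresponding germ at $\fx_0$. The following are equivalent, all paths issuing from $\fx_0$.
\newline (a) $f$ is tame.
\newline (b) $f(p_k)\to f(p)$ weakly whenever $p_k\to p$ boundedly.
\newline (c) Some $W''$ valued holomorphic germ on $\fB$ that extends $\bf f$ continues along all paths in $\fB$.
\newline (d) ${\bf f}\ab$ continues along all paths in $\fB$.
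\newline (e) ${\bf f}\AB$ continues along all paths in $\fD$.

If they hold, the continuations of ${\bf f}\AB$ define an $F\in\cO(\tilde\fD,W'')$ with $F\circ\beta=f$. This $F$ is strongly continuous on each $\tilde\fD_K$, and $\sup\|F\|=\sup\|f\|$.
\end{thm}

\begin{proof}
The implications (b)$\Rightarrow$(a) and (e)$\Rightarrow$(d)$\Rightarrow$(c) are clear. We show that either of (a), (c) implies (e).

Fix $m$. The map $\Psi^\circ_m:\Gamma_N\to\fC$ lifts to a map $\psi:\Gamma_N\to\tilde\fC$ that sends $0$ to the base point. By uniqueness of lifts, $\beta\circ\psi=\tilde\Psi_m^\circ$ on $\Gamma_N$. Let $g_m=f\circ\psi\in\cO(\Gamma_N,W)$.

Suppose (a) holds. If $z_j\to z$ pointwise in $\Gamma_N$ and $\sup\|z_j\|<1$, then the maps $\tilde\Psi_m(\fy_0,z_j)$ converge pointwise to $\tilde\Psi_m(\fy_0,z)$, and their ranges lie in one compact set. Thus $\psi(z_j)\to\psi(z)$ boundedly, and $g_m$ satisfies Theorem \ref{ball}a. Suppose instead that (c) holds. By Lemma \ref{cover} the germ in (c) defines an $F_1\in\cO(\tilde\fB,W'')$. Then $F_1\circ\tilde\Psi_m^\circ$ extends $g_m$ to $\Gamma_N^b$, and $g_m$ satisfies Theorem \ref{ball}b.

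In both cases we obtain $g_m\AB\in\cO(\Gamma_N'',W'')$. Its germ at $0$ is ${\bf f}\AB\circ\Psi_m^\circ$, by Lemma \ref{natural}. Since $m$ was arbitrary, Lemmas \ref{descend} and \ref{spray}b give (e).

Now assume (e). Lemma \ref{cover} provides $F$. As (c) holds, the functions $g_m\AB$ exist, and by the identity theorem
\begin{equation}\label{F}
F\circ\beta=f,\qquad F\circ\tilde\Psi_m^\circ=g_m\AB.
\end{equation}
Suppose $\fw\to\fy$ strongly in $\tilde\fD_K$. With $m,r,z_\fw$ as in Lemma \ref{spray}c, we have $z_\fw\to z_\fy$ strongly in $r\Gamma_N''$. By Theorem \ref{ball}c,
\[
F(\fw)=g_m\AB(z_\fw)\to g_m\AB(z_\fy)=F(\fy)\qquad\text{weak*}.
\]
So $F$ is strongly continuous on $\tilde\fD_K$. If $p_k\to p$ boundedly, then $\beta(p_k)\to\beta(p)$ strongly in some $\tilde\fD_K$, by dominated convergence. This proves (b).

Finally, each value of $F$ is a value of some $g_m\AB$. By \eqref{dense} it is therefore a weak* limit of values of $f$, and $\sup\|F\|\le\sup\|f\|$. The opposite inequality follows from \eqref{F}.
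\end{proof}

Theorem \ref{main} is the case $A=\emptyset$, $W=\bC$. Lempert also treats sections of Banach bundles with flat norms over $\fB$. Such a bundle becomes isometrically trivial over $\tilde\fB$ by \cite[Theorem 6.3]{L23}, so that its multivalued sections are functions with values in a fixed Banach space. Hence Theorem \ref{general} also contains \cite[Theorem 7.5]{L23}.

\section{Monodromy and Liouville theorems}

The following includes Theorem \ref{mono0}. Once Theorem \ref{general} is available, the argument follows \cite[section 10]{L23}.

\begin{thm}\label{mono}
Let $f\in\cO(\tilde\fC,W)$ be tame.
\newline (a) If $X$ is simply connected, or if $S$ is connected and $A\neq\emptyset$, then $f$ descends to $\fC$.
\newline (b) If $\cO(Y)=\bC$, then $f$ is constant.
\end{thm}

\begin{proof}
(a) Let $\tau\mapsto\fx_\tau$ be a loop in $\fC$. The set of those $s\in S$ for which $\tau\mapsto\fx_\tau(s)$ is null homotopic in $X$ is open and closed, and contains $A$. Under either assumption it is all of $S$. Therefore $\beta$ is constant on the fibers of $\tilde\fC\to\fC$, and so is $f=F\circ\beta$.

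(b) Take a finite clopen partition of $T\setminus T_A$. The maps in $\tilde\fD$ that are constant on each of its members form a holomorphic image of a power of $Y$, on which $F$ must be constant. These sets grow when the partition is refined, and their union is dense in $\tilde\fD$. Hence $F$ is constant.
\end{proof}

The assumption in (b) is necessary unless $A=S$. If $h\in\cO(Y)$ is nonconstant and $s\notin A$, then $p\mapsto h(\beta(p)(s))$ is tame and nonconstant.

More generally, tame functions cannot tell the components of $C(S,X)$ apart:

\begin{cor}
Let $A=\emptyset$. The map $F\mapsto F\circ\beta$ is an isomorphism from the algebra of those $F\in\cO\big(C(T,Y)\big)$ that are strongly continuous on $C(T,K)$ for every compact $K\subset Y$, onto the algebra of tame functions in $\cO(\tilde\fC)$. It preserves suprema of moduli. In particular, the algebra of tame functions and that of bounded holomorphic functions on $\tilde\fC$ are determined by $T$ and $Y$.
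\end{cor}

\begin{proof}
For such $F$ the function $F\circ\beta$ is tame, by dominated convergence. Suppose $F\circ\beta=0$, and let $r<1$. On compact sets $\tilde\Psi_m(y,z)$ is Lipschitz in $z$, so $F\circ\tilde\Psi_m^\circ$ is strongly continuous on $r\Gamma_N''$. It vanishes on $r\Gamma_N$, hence on $r\Gamma_N''$ by \eqref{dense}. Lemma \ref{spray}c now gives $F=0$. The rest is contained in Theorem \ref{general}.
\end{proof}

\section{Examples}

First we check that tameness is weaker than boundedness on bounded sets.

\begin{ex}\label{fourier}
Let $\hat x(k)$ denote the Fourier coefficients of $x\in C(S^1)$. The entire function $f(x)=\sum_{k\ge1}\hat x(k)^k$ is tame, but unbounded on the sphere of radius $2$.
\end{ex}

Indeed, by the Riemann--Lebesgue lemma the series converges uniformly on every ball of radius $1/2$ in $B(S^1)$. So $f$ satisfies Theorem \ref{main}c. On the other hand $f(2e^{ikt})=2^k$.

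We turn to functions that are not tame, and use two classical facts.

The first is Grauert's criterion \cite[\S3]{G62}. Suppose a connected compact submanifold of positive dimension in a complex manifold has negative normal bundle, that is, ample conormal bundle. Then it can be contracted to a point of a complex space, by a proper holomorphic map that is biholomorphic elsewhere.

The second is the Oka--Weil theorem on a holomorphically convex manifold $M$. If $L\subset M$ is compact and $\cO(M)$--convex, then any function holomorphic near $L$ is a uniform limit on $L$ of functions in $\cO(M)$. This follows from the theorem for Stein spaces, applied to the Remmert reduction of $M$.

\begin{proof}[Proof of Theorem \ref{paths}]
The conormal bundle of the diagonal in $X\times X$ is $T^*X$, so the diagonal can be contracted. Embed a neighborhood of the resulting point as an analytic subset of a polydisc. We obtain a neighborhood $U$ of the diagonal and a proper holomorphic map $g:U\to\Delta^q$, such that $g^{-1}(0)$ is the diagonal and $g$ is injective off it. Use the maximum norm on $\bC^q$. The sets $U_c=\{|g|<c\}$ form a neighborhood basis of the diagonal. Fix $c\in(0,1)$ so small that $(x,y),(y,z)\in U_c$ implies $(x,z)\in U$.

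For $k\ge0$ consider the sets of chains
\begin{align*}
M_k&=\{(x_0,\dots,x_{2^k})\in X^{2^k+1}:(x_{i-1},x_i)\in U_c\text{ for all }i\},\\
L_k&=\{(x_0,\dots,x_{2^k})\in M_k:|g(x_{i-1},x_i)|\le c/2\text{ for all }i\}.
\end{align*}
The functions $g(x_{i-1},x_i)$ map $M_k$ properly into a polydisc. Hence $M_k$ is holomorphically convex and $L_k$ is compact.

Let $p_k:M_{k+1}\to X^{2^k+1}$ omit the coordinates with odd index. By the choice of $c$, the functions $g(x_{2i-2},x_{2i})$ are holomorphic on all of $M_{k+1}$. The compact set $L_{k+1}\cap p_k^{-1}L_k$ is defined in $M_{k+1}$ by the inequalities
\[
|g(x_{i-1},x_i)|\le c/2,\qquad|g(x_{2i-2},x_{2i})|\le c/2,
\]
and so it is $\cO(M_{k+1})$--convex. If $f_k\in\cO(M_k)$, then $f_k\circ p_k$ is holomorphic near this set. Given $\var>0$, the Oka--Weil theorem yields $f_{k+1}\in\cO(M_{k+1})$ with
\begin{equation}\label{runge}
|f_{k+1}-f_k\circ p_k|<2^{-k-1}\var\qquad\text{on }L_{k+1}\cap p_k^{-1}L_k.
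\end{equation}

For $\fx\in C([0,1],X)$ let $v_k(\fx)=\big(\fx(i2^{-k})\big)_{0\le i\le2^k}$, a holomorphic function of $\fx$. Put
\[
\fL_k=\{\fx\in C([0,1],X):v_l(\fx)\in L_l\text{ for all }l\ge k\}.
\]
These sets increase with $k$. By uniform continuity, each path lies in the interior of some $\fL_k$. Start with any $k$ and $f_k\in\cO(M_k)$, and construct $f_l\in\cO(M_l)$, $l>k$, recursively by \eqref{runge}. Then $f_l\circ v_l$ converges uniformly on each $\fL_j$, $j\ge k$. The limit is a holomorphic function $f$ on $C([0,1],X)$, and
\begin{equation}\label{approx}
|f-f_k\circ v_k|\le\var\qquad\text{on }\fL_k.
\end{equation}

Now let $\fx\ne\fx'$ be paths, $\fx$ nonconstant. Choose $k$ so that both are in $\fL_k$, the chains $(x_i)=v_k(\fx)$ and $(x_i')=v_k(\fx')$ differ, and the first chain is nonconstant. We claim that $g(x_{i-1},x_i)\ne g(x'_{i-1},x'_i)$ for some $i$. Otherwise for each $i$ the two pairs either coincide or are both on the diagonal. In either case $x_{i-1}=x'_{i-1}$ is equivalent to $x_i=x_i'$. The pairs do coincide at any $i$ with $x_{i-1}\ne x_i$, and so the two chains would be equal. This proves the claim. Thus some $f_k\in\cO(M_k)$ separates the chains, and if $\var$ is small, $f$ in \eqref{approx} separates $\fx$ from $\fx'$.

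Finally, by \cite{BD18,X18} the projective space $\mathbb P^{2\nu}$ contains smooth complete intersections of dimension $\nu$ with ample cotangent bundle. For $\nu\ge2$ they are simply connected, by the Lefschetz hyperplane theorem.
\end{proof}

Let $X$ be one of these complete intersections. The space $C([0,1],X)$ is connected and simply connected, and by Theorem \ref{mono0}b none of its nonconstant holomorphic functions is tame. By Theorem \ref{main}, none of them has a holomorphic extension to $B([0,1],X)$.

The same phenomenon occurs for any $S$ that contains an arc, for instance for loops. By Tietze's theorem $S$ retracts onto the arc. Restriction to the arc therefore maps the component of the constants in $C(S,X)$ holomorphically onto $C([0,1],X)$, and this component, too, carries nonconstant holomorphic functions.

\end{document}
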